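\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{bem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dq}{\textit{\dj}}
\newcommand{\Sym}[1]{C^{r}S^{#1}_{\rho,\delta}(M)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Fredholm Criteria for Non-Smooth Pseudodifferential Operators in the Optimal Range of Parameters}
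\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the Fredholm property on $H^s_p(\Rn)$ of pseudodifferential operators with symbols of H\"older regularity. Nothing is assumed at spatial infinity, and $M>n\max\{1/2,1/p\}$ derivatives in the frequency variable suffice. For slowly oscillating symbols the criterion reduces to ellipticity, and the index is given by the Fedosov--H\"ormander formula. Counterexamples show that none of our conditions on the parameters can be relaxed, not even at an endpoint.
\end{abstract}

{\bf AMS-Classification:} 35S05, 47A53, 47G30

\section{Introduction}

An equation $Pu=f$ with a Fredholm operator $P$ is solvable as soon as $f$ meets finitely many linear conditions, and the solution is unique up to finitely many parameters. One therefore wishes to read off the Fredholm property of a pseudodifferential operator
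\[
a(x,D)u(x):=\int_{\Rn}e^{ix\cdot\xi}a(x,\xi)\hat u(\xi)\,\dq\xi,\qquad u\in\Sw(\Rn)^N,
\]
from its symbol $a:\Rn\times\Rn\to\C^{N\times N}$. For the H\"ormander classes $S^m_{\rho,\delta}$ this problem is well understood. If the symbol varies slowly at infinity, ellipticity is sufficient by the work of Grushin \cite{Grushin} and Kumano-go \cite{KumanoGo}, and Schrohe \cite{Schrohe} showed that it is necessary. The index of elliptic systems on $\Rn$ was computed by Fedosov \cite{Fedosov} and H\"ormander \cite{Hoermander}. Without slow variation one has to use limit operators, see Lange and Rabinovich \cite{LR} and the monograph \cite{RRS}. Rabinovich and Roch \cite{RR} applied this method to non-smooth symbols on modulation spaces.

We are concerned with the following non-smooth symbols. Let $0\le\rho,\delta\le1$, $m\in\R$, $r\in(0,\infty)\setminus\N$ and $M\in[0,\infty)$. A function $a$ belongs to $\Sym{m}$ if $\p_\xi^\alpha a$ is continuous for $|\alpha|\le M$ and if, for $t\in\{0,r\}$ and all $\xi\in\Rn$,
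\begin{itemize}
\item[i)] $\|\p_\xi^\alpha a(\cdot,\xi)\|_{C^t}\le C\jp{\xi}^{m-\rho|\alpha|+\delta t}$ for $|\alpha|\le M$,
\item[ii)] $\|\p_\xi^\alpha a(\cdot,\xi+\eta)-\p_\xi^\alpha a(\cdot,\xi)\|_{C^t}\le C|\eta|^{M-\lfloor M\rfloor}\jp{\xi}^{m-\rho M+\delta t}$ for $|\alpha|=\lfloor M\rfloor$, $|\eta|\le\frac12\jp{\xi}^\rho$.
\end{itemize}
For integer $M$ condition ii) follows from i), and we obtain the classes of Abels and Pfeuffer \cite{AP1}. The symbol is \emph{slowly varying} if $|\p_\xi^\alpha\p_x^\beta a|\le C(x)\jp{\xi}^{m-\rho|\alpha|+\delta|\beta|}$ for $|\alpha|\le M$ and $1\le|\beta|\le r$, where $C(x)\to0$ as $|x|\to\infty$. It is \emph{elliptic} if there are $R,C_0>0$ with
\begin{equation}\label{eq:E}
|\det a(x,\xi)|\,\jp{\xi}^{-mN}\ge C_0\qquad\text{for } |(x,\xi)|\ge R.
\end{equation}

The closest earlier result is \cite[Theorem 1.1]{AP1}. It concerns $r>1$, $1<p<\infty$ and
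\[
M\ge n+2+n\max\{1/2,1/p\}.
\]
It states that $a(x,D):H^{s+m}_p\to H^s_p$ is a Fredholm operator if $a$ is elliptic, is slowly varying and has a limit as $|x|\to\infty$. The other parameters are as in (A1), (A2) and (A4) below, cf.\ Remark \ref{bem:sigma}. In \cite{AP2} the same authors admit $p=1$ and show that the index does not depend on $s$ and $p$, provided that $M\ge2(n+1)$ and that the limit is attained uniformly. Yoshitomi \cite{Yoshitomi} refined \cite{AP1} by treating $0<r<1$. For differential operators with non-smooth coefficients see Rabier \cite{Rabier}. Our aim is a criterion which is necessary and sufficient, which needs no hypothesis at infinity, and which holds in the largest possible range of parameters.

The paper is arranged as follows. Section \ref{sec:prelim} collects the notation and the facts on function spaces. Section \ref{sec:pdo} contains a boundedness theorem and a smoothing of symbols in both variables with a polynomial rate. The smoothing replaces the calculus for non-smooth symbols, which is where $n+2$ derivatives are lost in \cite{AP1}. Section \ref{sec:fredholm} is devoted to the Fredholm criteria and Section \ref{sec:sharp} to their optimality.

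To state the results, we call the parameters \emph{admissible} if $1\le p<\infty$ and
\begin{itemize}
\item[(A1)] $\delta<\rho$ and $\sigma:=(1-\delta)r-(1-\rho)\frac n2>0$,
\item[(A2)] $\rho=1$ or $p=2$,
\item[(A3)] $M>n\max\{1/2,1/p\}$,
\item[(A4)] $-\sigma<s<r$.
\end{itemize}
If $a(x+h_k,\xi)\to b(x,\xi)$ pointwise for some sequence with $|h_k|\to\infty$, then $b$ is a \emph{limit symbol} of $a$ and $b(x,D)$ is a \emph{limit operator}.

\begin{thm}\label{thm:main}
Let the parameters be admissible and let $a\in\Sym{m}$. Then
\begin{equation}\label{eq:op}
a(x,D):H^{s+m}_p(\Rn)^N\to H^s_p(\Rn)^N
\end{equation}
is a Fredholm operator if and only if
\begin{itemize}
\item[1)] there are $R,C_0>0$ with $|\det a(x,\xi)|\jp{\xi}^{-mN}\ge C_0$ for all $x\in\Rn$ and $|\xi|\ge R$,
\item[2)] every limit operator $b(x,D):H^m_2(\Rn)^N\to L^2(\Rn)^N$ is invertible.
\end{itemize}
In this case the kernel and the index of \eqref{eq:op} are the same for all admissible $(s,p)$.
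\end{thm}

We call $a$ \emph{slowly oscillating} if
\[
a(x+h,\xi)-a(x,\xi)\to0\quad\text{as }|x|\to\infty,\qquad\text{for all fixed }h,\xi\in\Rn.
\]
Each of the two hypotheses at infinity in \cite{AP1} implies this on its own. For an elliptic symbol we put
\[
\deg a:=-(-2\pi i)^{-n}\frac{(n-1)!}{(2n-1)!}\int_{|(x,\xi)|=R}\tr\,(c^{-1}dc)^{2n-1}.
\]
Here $c$ is any smooth map from the sphere to $GL_N(\C)$ which is homotopic to the restriction of $a$, and $\R^{2n}$ is oriented by $dx_1\wedge d\xi_1\wedge\dots\wedge dx_n\wedge d\xi_n$.

\begin{thm}\label{thm:slow}
Let the parameters be admissible and let $a\in\Sym{m}$ be slowly oscillating. Then \eqref{eq:op} is a Fredholm operator if and only if $a$ is elliptic. In this case its index is $\deg a$.
\end{thm}

The last theorem shows that, even for the symbols of \cite{AP1}, ellipticity implies the Fredholm property exactly when the parameters are admissible.

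\begin{thm}\label{thm:sharp}
Let $0\le\rho,\delta\le1$, $r\in(0,\infty)\setminus\N$, $M\in[0,\infty)$, $s\in\R$ and $1\le p<\infty$ violate one of {\rm(A1)--(A4)}. Then there is a scalar, slowly varying $a\in\Sym{0}$, with $|a-1|\le\frac12$ and $a(x,\xi)\to1$ as $|x|\to\infty$, such that $a(x,D)$ does not extend to a bounded Fredholm operator on $H^s_p(\Rn)$.
\end{thm}

\section{Notations and Function Spaces}\label{sec:prelim}

We write $\jp{x}=(1+|x|^2)^{1/2}$, $\dq\xi=(2\pi)^{-n}d\xi$ and $t_+=\max\{t,0\}$, and $\check c$ is the inverse Fourier transform of $c$. The \emph{spectrum} of a function is the support of its Fourier transform. For $t\notin\N_0$ the symbol $C^t$ denotes the H\"older space. For $t\in\N_0$ it denotes the space of functions with bounded continuous derivatives up to order $t$. We suppress $\Rn$ and $N$ in the notation.

Fix a radial $\phi\in C_0^\infty$ with $0\le\phi\le1$, $\phi=1$ for $|\xi|\le1$ and $\phi=0$ for $|\xi|\ge2$. Put $\psi_0=\phi$, $\psi_j=\phi(2^{-j}\cdot)-\phi(2^{1-j}\cdot)$ for $j\ge1$, and $\psi_j=0$ for $j<0$. For $0<p<\infty$ let $H^s_p$ be the Triebel--Lizorkin space $F^s_{p,2}$, that is,
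\[
\|u\|_{H^s_p}:=\big\|(2^{js}\psi_j(D)u)_j\big\|_{L^p(\ell^2)}.
\]
For $p>1$ this is the Bessel potential space. Exponents $p<1$ are needed as a tool to reach $p=1$.

The space $H^s_p$ is complete and $\min\{1,p\}$-normed, so the open mapping theorem and Neumann series are available. The Schwartz space $\Sw$ is dense in $H^s_p$ and in the intersection of two such spaces. The norm is lower semicontinuous under convergence in $\Sw'$, the map $\jp{D}^t:H^{s+t}_p\to H^s_p$ is an isomorphism, and $H^s_p\subseteq C^k$ for $s>k+n/p$. For these facts and for i)--iii) below see \cite{RS,Triebel}. For iv) see \cite[Section 9]{KMM}.

\begin{lemma}\label{lem:spaces}
\begin{itemize}
\item[i)] Let $f_j$, $j\ge0$, have spectrum in $\{|\xi|\le c2^j\}$. Then $\|\sum_jf_j\|_{H^s_p}\le C\|(2^{js}f_j)_j\|_{L^p(\ell^2)}$ if $s>n(1/p-1)_+$. The estimate holds for all $s\in\R$ if, for $j\ge1$, the spectrum of $f_j$ also lies in $\{|\xi|\ge2^j/c\}$.
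\item[ii)] Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Then $\mathcal M_tf:=(\mathcal M|f|^t)^{1/t}$ is bounded on $L^p(\ell^2)$ for $0<t<\min\{p,2\}$.
\item[iii)] If $0<t\le1$ and $f$ has spectrum in a ball of fixed radius, then $\|f\|_{L^1}\le C\|f\|_{L^t}$.
\item[iv)] Let $(s,1/p)=(1-\theta)(s_0,1/p_0)+\theta(s_1,1/p_1)$ with $0\le\theta\le1$. An operator with norm $N_i$ on $H^{s_i}_{p_i}$, $i=0,1$, has norm at most $CN_0^{1-\theta}N_1^\theta$ on $H^s_p$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:kernel}
If $l>k+1+n+n/p$, then the Schwartz kernel of a bounded operator $W:H^{-l}_p\to H^l_p$ belongs to $C^k(\R^{2n})$, with norm at most $C\|W\|$.
\end{lemma}
\begin{proof}
Put $g_i=\sum_{j\le i}\check\psi_j$. By Lemma \ref{lem:spaces} i), the functions $\p^\beta g_i(\cdot-y)$, $|\beta|\le k+1$, are bounded in $H^{-l}_p$, uniformly in $i$ and $y$. Since $H^l_p\subseteq C^{k+1}$, the derivatives of $(x,y)\mapsto W(g_i(\cdot-y))(x)$ up to order $k+1$ are bounded by $C\|W\|$. These functions converge to the kernel in the sense of distributions.
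\end{proof}

\section{Non-Smooth Symbols and their Operators}\label{sec:pdo}

We have $a(x,D)=(a\jp{\xi}^{-m})(x,D)\jp{D}^m$. Hence we may assume $m=0$ from now on. We write $|a|_{r,M}$ for the least constant in the definition of $\Sym{0}$.

Until the end of Section \ref{sec:fredholm} we assume (A1) and $M>n/2$. Since (A3) is an open condition, we may also assume $M\notin\N$. By the Arzel\`a--Ascoli theorem, every bounded sequence in $\Sym{0}$ then has a subsequence which converges locally uniformly to an element of $\Sym{0}$. We put
\[
\Omega:=\big\{(s,1/p):\ 0<p<\infty,\ \ p=2\text{ if }\rho<1,\ \ n/p<M,\ \ n(1/p-1)_+-\sigma<s<r\big\},
\]
and $X_\omega:=H^s_p$ for $\omega=(s,1/p)$. The set $\Omega$ is convex and relatively open. It contains $(0,1/2)$ and all admissible pairs.

For $f=f(y,\eta)$ let $\|f\|_{r,M}$ be the $C^M$-norm of the $C^r$-valued function $\eta\mapsto f(\cdot,\eta)$. For $\lambda\ge1$ we have $\|g(\cdot/\lambda)\|_{C^r}\sim\|g\|_{C^0}+\lambda^{-r}\|g\|_{C^r}$. Together with the Leibniz rule this gives
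\begin{equation}\label{eq:dyadic}
|a|_{r,M}\sim\sup_j\|a_j(2^{-\delta j}y,2^{\rho j}\eta)\|_{r,M},\qquad a_j(x,\xi):=\psi_j(\xi)a(x,\xi).
\end{equation}

For smooth symbols we use the classical calculus \cite{Hoermander,KumanoGo}. If $b\in S^\mu_{\rho,\delta}$ and $c\in S^{\mu'}_{\rho,\delta}$, then $b(x,D)c(x,D)-(bc)(x,D)$ and $b(x,D)^*-b^*(x,D)$ have symbols in $S^{\mu+\mu'+\delta-\rho}_{\rho,\delta}$ and $S^{\mu+\delta-\rho}_{\rho,\delta}$, respectively. These symbols depend continuously on $b$ and $c$.

\subsection{Boundedness}

The results of this subsection are essentially due to Marschall \cite{Marschall87,Marschall96}. We include the proofs because we need them for non-integer $M$.

\begin{lemma}\label{lem:pointwise}
Let $0<t\le2$, $n/t<L<M$, $\mu>0$ and $f\in L^2$. If $c$ and $\hat f$ are supported in a ball of radius $C_1\mu$, then
\[
|c(D)f(x)|\le C\|c(\mu\,\cdot)\|_{C^M}\Big(\int\mu^n\jp{\mu z}^{-Lt}|f(x-z)|^t\,dz\Big)^{1/t}.
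\]
In particular $|c(D)f|\le C\|c(\mu\,\cdot)\|_{C^M}\mathcal M_tf$.
\end{lemma}
\begin{proof}
By scaling we may take $\mu=1$. As $c$ has bounded support and $L<M$, we have $\|\jp{D}^Lc\|_{L^q}\le C\|c\|_{C^M}$ for $1\le q\le2$. The Hausdorff--Young inequality gives $\|\jp{z}^L\check c\|_{L^{q'}}\le C\|c\|_{C^M}$. Now $c(D)f(x)=\int\check c(z)f(x-z)\,dz$. For $t>1$ use H\"older's inequality and $q=t$. For $t\le1$ apply Lemma \ref{lem:spaces} iii) to the integrand and use $q=1$.
\end{proof}

\begin{thm}\label{thm:bounded}
For $\omega\in\Omega$ and $a\in\Sym{0}$ we have $\|a(x,D)\|_{\mathscr L(X_\omega)}\le C_\omega|a|_{r,M}$.
\end{thm}
\begin{proof}
Let $|a|_{r,M}=1$ and $u\in\Sw$. Put $a_{jk}=\psi_k(D_x)a_j$ and $u_j=(\psi_{j-1}+\psi_j+\psi_{j+1})(D)u$. Since $\|\psi_k(D)g\|_{C^0}\le C2^{-kr}\|g\|_{C^r}$, we have, uniformly in $x$,
\begin{equation}\label{eq:pieces}
\Big\|\sum_{i\le k}a_{ji}(x,2^{\rho j}\cdot)\Big\|_{C^M}\le C,\qquad\|a_{jk}(x,2^{\rho j}\cdot)\|_{C^M}\le C2^{(\delta j-k)r}.
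\end{equation}
We write $a(x,D)u=\sum_jf_j+\sum_{l\ge-3}\sum_jf_{j,l}$, where
\[
f_j=\sum_{k\le j-4}a_{jk}(x,D)u_j,\qquad f_{j,l}=a_{j,j+l}(x,D)u_j,
\]
and claim that
\begin{equation}\label{eq:square}
\|(2^{js}f_j)_j\|_{L^p(\ell^2)}\le C\|u\|_{H^s_p},\qquad\|(2^{j(s+\sigma)}f_{j,l})_j\|_{L^p(\ell^2)}\le C2^{-lr}\|u\|_{H^s_p}.
\end{equation}

If $\rho=1$, choose $n/M<t<\min\{p,2\}$. Lemma \ref{lem:pointwise}, applied for each fixed $x$, yields $|f_j|\le C\mathcal M_tu_j$ and $|f_{j,l}|\le C2^{-\sigma j-lr}\mathcal M_tu_j$. So \eqref{eq:square} follows from Lemma \ref{lem:spaces} ii).

Now let $p=2$. Let $b$ be $\sum_{i\le k}a_{ji}$ or $a_{jk}$, and let $B$ be the corresponding bound in \eqref{eq:pieces}. Tile $\Rn$ by cubes $Q$ of side $2^{\rho j}$ and take a smooth partition of unity $\chi_Q(\xi)$ at this scale with $\supp\chi_Q\subseteq2Q$. Lemma \ref{lem:pointwise} with $t=2$ gives
\[
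\|(b\chi_Q)(x,D)u_j\|_{L^2}\le CB\|\hat u_j\|_{L^2(2Q)}.
\]
The function on the left has spectrum within distance $2^{k+1}$ of $2Q$, and it vanishes for all but $C2^{(1-\rho)jn}$ cubes. So each point lies in at most $C(1+2^{\min\{j,k\}-\rho j})^n$ of these spectra, and
\[
\|b(x,D)u_j\|_{L^2}\le CB\,(1+2^{\min\{j,k\}-\rho j})^{n/2}\|u_j\|_{L^2}.
\]
This gives $\|f_{j,l}\|_{L^2}\le C2^{-\sigma j-lr}\|u_j\|_{L^2}$. In $f_j$ we treat all terms with $k\le\rho j$ as one symbol. The other terms contribute
\[
\sum_{\rho j<k\le j}2^{(\delta j-k)r+(k-\rho j)n/2}\le(j+1)2^{-j\min\{(\rho-\delta)r,\,\sigma\}}\le C,
\]
because the exponent is affine in $k$. Thus \eqref{eq:square} holds.

It remains to apply Lemma \ref{lem:spaces} i). The spectrum of $f_j$ lies in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, which settles $\sum_jf_j$. For $|l|\le3$ the spectrum of $f_{j,l}$ lies in $\{|\xi|\le2^{j+5}\}$. As $s+\sigma>n(1/p-1)_+$, the sum $\sum_jf_{j,l}$ is then bounded in $H^{s+\sigma}_p\subseteq H^s_p$. For $l\ge4$ the spectrum lies in $\{2^{j+l-2}\le|\xi|\le2^{j+l+2}\}$, so that $\|\sum_jf_{j,l}\|_{H^s_p}\le C2^{l(s-r)}\|u\|_{H^s_p}$. This can be summed over $l$ since $s<r$.
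\end{proof}

Taking $r$ and $M$ large, we recover that symbols in $S^\mu_{\rho,\delta}$ define bounded operators $H^{s+\mu}_p\to H^s_p$ for all $s$ whenever (A2) holds. The number of seminorms needed is locally bounded in $(s,1/p)$.

\subsection{Smoothing in Both Variables}

Symbol-smoothing in $x$ is described in \cite[Section 1.3]{Taylor} and was adapted to our classes in \cite{AP1}. Approximation by smooth operators is also the idea behind \cite{AP2,Rabier}. We smooth in $\xi$ as well. Fix $\chi_0\in C_0^\infty(\{|\eta|<1/8\})$ with integral $1$. For $0<\e\le1$ put
\[
a_\e(x,\xi):=\sum_j\iint a_j(x-\e2^{-\delta j}y,\ \xi-\e2^{\rho j}\eta)\,\check\phi(y)\chi_0(\eta)\,dy\,d\eta.
\]
We abbreviate $A=a(x,D)$ and $A_\e=a_\e(x,D)$.

\begin{lemma}\label{lem:smoothing}
Let $a\in\Sym{0}$.
\begin{itemize}
\item[i)] We have $|\p_\xi^\alpha\p_x^\beta a_\e|\le C_{\alpha,\beta}\,\e^{-|\alpha|-|\beta|}\jp{\xi}^{\delta|\beta|-\rho|\alpha|}|a|_{r,M}$ for all $\alpha,\beta$. The spectrum of $a_\e(\cdot,\xi)$ lies in the ball of radius $C\e^{-1}\jp{\xi}^\delta$ around $0$.
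\item[ii)] For every compact $I\subseteq\Omega$ there is $\kappa>0$ such that
\[
\sup|a-a_\e|+\|A-A_\e\|_{\mathscr L(X_\omega)}\le C_\omega\e^\kappa|a|_{r,M}\qquad\text{for all }\omega\in I.
\]
\item[iii)] If $(a^k)$ is bounded in $\Sym{0}$ and converges pointwise to $a$, then $a^k_\e\to a_\e$ pointwise. Moreover $a^k(x,D)\to A$ and $a^k(x,D)^*\to A^*$ strongly on $L^2$.
\end{itemize}
\end{lemma}
\begin{proof}
For $j\ge1$ the $j$-th term of $a_\e$ is supported in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. In the rescaled variables of \eqref{eq:dyadic} it is the mollification of $a_j$ at scale $\e$. Letting the derivatives fall on the mollifier gives i).

For ii) choose non-integers $r'<r$ and $M'<M$, with the same integer parts as $r$ and $M$, such that $I$ still lies in the set $\Omega$ formed with $r'$ and $M'$. Let $\kappa=\min\{r-r',M-M'\}$. For $h\in\R^{2n}$ we have $\|f(\cdot-h)-f\|_{r',M'}\le C|h|^\kappa\|f\|_{r,M}$. By \eqref{eq:dyadic} it follows that $|a-a_\e|_{r',M'}\le C\e^\kappa|a|_{r,M}$, and Theorem \ref{thm:bounded} applies.

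The first claim in iii) follows by dominated convergence. For fixed $\e$ and $u\in\Sw$, the sequences $a^k_\e(x,D)u$ and $a^k_\e(x,D)^*u$ are bounded in $\Sw$. They converge in $\Sw'$ to $A_\e u$ and $A_\e^*u$, and hence they converge in $L^2$. Now use ii).
\end{proof}

\section{The Fredholm Property}\label{sec:fredholm}

We need one class of model operators. Let $\Gamma^0\subseteq S^0_{1,0}$ consist of the smooth matrix functions $c$ on $\R^{2n}$ with $|\p^\alpha c(z)|\le C_\alpha\jp{z}^{-|\alpha|}$. For the next theorem see \cite[Sections 19.2 and 19.3, in particular Theorem 19.3.1]{Hoermander} and \cite[Chapter IV]{Shubin}. Note that for $c\in\Gamma^0$ the operator $c(x,D)$ differs from the Weyl quantization by a compact operator.

\begin{thm}\label{thm:model}
Let $c\in\Gamma^0$ be elliptic. Then $c(x,D)$ is a Fredholm operator on $L^2$ of index $\deg c$, and its kernel and the kernel of its adjoint lie in $\Sw$. For some $c'\in\Gamma^0$, the operators $I-c'(x,D)c(x,D)$ and $I-c(x,D)c'(x,D)$ are the orthogonal projections onto these two spaces. Every integer occurs as $\deg c$ for a suitable size of the matrices.
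\end{thm}

In particular $c(x,D)$ is a Fredholm operator of index $\deg c$ on every $X_\omega$.

\subsection{Reduction to $L^2$}

\begin{lemma}\label{lem:necessary}
Let $a\in\Sym{0}$. If $A$ is invertible on some $X_\omega$, $\omega\in\Omega$, then condition 1) of Theorem \ref{thm:main} holds.
\end{lemma}
\begin{proof}
Otherwise there are $x_k,\xi_k\in\Rn$ and unit vectors $v_k\in\C^N$ with $|\xi_k|\to\infty$ and $a(x_k,\xi_k)v_k\to0$. Let $\delta<\gamma<\rho$, $\lambda_k=|\xi_k|^\gamma$ and
\[
u_k(x)=|\xi_k|^{-s}\lambda_k^{n/p}e^{ix\cdot\xi_k}\check\phi(\lambda_k(x-x_k))v_k.
\]
Fix $\e$. By Lemma \ref{lem:smoothing} i), for large $k$ both $u_k$ and $A_\e u_k$ have spectrum in $\{|\xi-\xi_k|\le|\xi_k|/2\}$. For such functions $\|\cdot\|_{H^s_p}\sim|\xi_k|^s\|\cdot\|_{L^p}$. In particular $\|u_k\|_{H^s_p}\sim1$. We obtain $A_\e u_k$ from $u_k$ by replacing $\check\phi(y)v_k$ with
\[
g_k(y)=\int e^{iy\cdot\eta}a_\e(x_k+y/\lambda_k,\ \xi_k+\lambda_k\eta)v_k\,\phi(\eta)\,\dq\eta.
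\]
As $\delta<\gamma<\rho$, the difference $g_k-\check\phi\,a_\e(x_k,\xi_k)v_k$ tends to $0$ pointwise. Integration by parts bounds it by $C_L\jp{y}^{-L}$ for every $L$. So it tends to $0$ in $L^p$. By Lemma \ref{lem:smoothing} ii) we get $\limsup_k\|Au_k\|_{H^s_p}\le C\e^\kappa$ with $C$ independent of $\e$. Thus $Au_k\to0$, a contradiction.
\end{proof}

The next proof combines the commutator method of Beals \cite{Beals} with a change of the exponents in small steps of fixed size. A similar stepping was used for infinite matrices in \cite{ShinSun,Tessera}.

\begin{prop}\label{prop:invertible}
Let $a\in\Sym{0}$. If $A$ is invertible on $X_{\omega_0}$ for one $\omega_0\in\Omega$, then it is invertible on $X_{\omega_1}$ for every $\omega_1\in\Omega$, and the inverses agree on $\Sw$.
\end{prop}
\begin{proof}
Let $\omega_1\ne\omega_0$. Choose $\omega_2\in\Omega$ such that $\omega_1$ is an inner point of the segment $I=[\omega_0,\omega_2]$, and let $\kappa$ be as in Lemma \ref{lem:smoothing} ii). Suppose that $A$ is invertible on $X_\omega$ for some $\omega=(s,1/p)\in I$. For small $\e$ the operator $A_\e$ then has an inverse $G$ on $X_\omega$, whose norm is bounded independently of $\e$. We claim that
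\begin{equation}\label{eq:control}
\|G\|_{\mathscr L(X_{\omega_2})}\le C\e^{-K}.
\end{equation}
Here and below $K$ denotes various exponents which depend only on $I,n,\rho,\delta,r,M$, and not on $\omega$.

Call an $\e$-dependent smooth symbol, or its operator, \emph{moderate} if each of its seminorms is $O(\e^{-k})$ with an exponent $k$ independent of $\omega$. By Lemma \ref{lem:necessary} and Lemma \ref{lem:smoothing}, for small $\e$ the symbols $a_\e$ and $b=(1-\phi(\xi/R))a_\e^{-1}$ are moderate of order $0$. Put $B=b(x,D)$. Then $I-A_\e B$ and $I-BA_\e$ are moderate of order $\delta-\rho$. Given $L>0$, choose $k_0\ge L/(\rho-\delta)$ and let $P=B\sum_{i<k_0}(I-A_\e B)^i$. The remainders
\[
E=I-A_\e P=(I-A_\e B)^{k_0},\qquad E'=I-PA_\e=(I-BA_\e)^{k_0}
\]
are moderate of order $-L$, and
\[
G=P+PE+W,\qquad W:=E'GE.
\]
The first two terms satisfy \eqref{eq:control}.

To estimate $W$ we write $T^\eta=e^{-ix\cdot\eta}Te^{ix\cdot\eta}$ for any operator $T$. If $T$ has a smooth symbol $t$, then $T^\eta$ has the symbol $t(x,\xi+\eta)$, which depends smoothly on $\eta$. So $G^\eta=(A_\e^\eta)^{-1}$ is smooth with values in $\mathscr L(X_\omega)$, and $\p_{\eta_j}G^\eta=-G^\eta(\p_{\eta_j}A^\eta_\e)G^\eta$. Fix an integer $k\ge r+M+n+3$. The product rule gives
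\[
\big\|\p_\eta^\alpha W^\eta|_{\eta=0}\big\|_{\mathscr L(H^{s-L}_p,H^{s+L}_p)}\le C\e^{-K}\qquad\text{for }|\alpha|\le k.
\]
If $W(x,y)$ denotes the kernel of $W$, these operators have the kernels $(-i)^{|\alpha|}(x-y)^\alpha W(x,y)$. We take $L$ so large, depending only on $k$ and $I$, that Lemma \ref{lem:kernel} applies. Then
\[
|\p^\beta_{x,y}W(x,y)|\le C\e^{-K}\jp{x-y}^{-k}\qquad\text{for }|\beta|\le k.
\]
So the symbol $w(x,\xi)=\int W(x,x-z)e^{-iz\cdot\xi}dz$ of $W$ satisfies $|w|_{r,M}\le C\e^{-K}$. Theorem \ref{thm:bounded} now proves \eqref{eq:control}.

Let $\omega'=(1-\theta)\omega+\theta\omega_2$ with $0\le\theta\le\theta_0:=\min\{1/2,\kappa/(2K)\}$. By Lemma \ref{lem:spaces} iv), $G$ has norm at most $C\e^{-\kappa/2}$ on $X_{\omega'}$. By density it inverts $A_\e$ there. Hence $G(A_\e-A)$ has norm $O(\e^{\kappa/2})$ on both $X_\omega$ and $X_{\omega'}$. For small $\e$ the series $\sum_i(G(A_\e-A))^iG$ inverts $A$ on both spaces. Since $\theta_0$ does not depend on $\omega$, finitely many such steps lead from $\omega_0$ to $\omega_1$.
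\end{proof}

\begin{prop}\label{prop:transfer}
Let $a\in\Sym{0}$. If $A$ is a Fredholm operator on one $X_\omega$, $\omega\in\Omega$, then condition 1) holds, and $A$ is a Fredholm operator on all these spaces, with the same kernel and the same index.
\end{prop}
\begin{proof}
Choose $c$ as in Theorem \ref{thm:model} with $\deg c=-\ind A$. Then $A'=A\oplus c(x,D)$ has index $0$ on $X_\omega$. Let $d=\dim\ker A'$. Choose $\varphi_1,\dots,\varphi_d\in\Sw$ which separate the elements of the kernel, and $f_1,\dots,f_d\in\Sw$ which span a complement of the range. With $F=\sum_i\langle\cdot,\varphi_i\rangle f_i$, the operator $A'+F$ is invertible on $X_\omega$.

The symbol of $F$ is a Schwartz function. So Lemma \ref{lem:necessary} yields 1), and by Proposition \ref{prop:invertible} the operator $A'+F$ is invertible on every $X_{\omega'}$. On each of these spaces $A'$ is therefore a Fredholm operator of index $0$, and $A$ is a Fredholm operator of index $-\deg c$. Finally, $A'u=0$ is equivalent to $u=(A'+F)^{-1}Fu$. Since $Fu\in\Sw$, this condition does not depend on the space.
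\end{proof}

\subsection{Limit Operators}

In this subsection $\|\cdot\|$ is the norm of $L^2$ or of $\mathscr L(L^2)$, and $\|\cdot\|_-$ is the norm of $H_2^{(\delta-\rho)/2}$.

\begin{lemma}\label{lem:local}
Let $\mathscr B\subseteq\Sym{0}$ be a bounded set of symbols which satisfy 1) with the same $R$ and $C_0$. The following holds uniformly for $T\in\{a(x,D),\,a(x,D)^*:a\in\mathscr B\}$.
\begin{itemize}
\item[i)] $\|u\|\le C\|Tu\|+C\|u\|_-$ for all $u\in L^2$.
\item[ii)] $\|[T,\phi(\cdot/\ell)]\|\to0$ as $\ell\to\infty$.
\item[iii)] For every $i\in\N$ there is $\ell_i$ with the following property. For each $u\in L^2\setminus\{0\}$ there is $w\ne0$, supported in the intersection of $\supp u$ with a ball of radius $\ell_i$, such that
\[
\frac{\|Tw\|}{\|w\|}\le\frac{\|Tu\|}{\|u\|}+2^{-i}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
There is $c>0$ such that all singular values of $a(x,\xi)$ are at least $3c$ for $|\xi|\ge R$ and $a\in\mathscr B$. Fix $\e$ with $\sup|a-a_\e|+\|A-A_\e\|\le c/2$ for all $a\in\mathscr B$. The symbols $d=(1-\phi(\xi/R))(a_\e^*a_\e-c^2)^{1/2}$ are bounded in $S^0_{\rho,\delta}$. The operators $A_\e^*A_\e-c^2-d(x,D)^*d(x,D)$ form a bounded family of order $\delta-\rho$. Hence $c^2\|u\|^2\le\|A_\e u\|^2+C\|u\|_-^2$, and i) follows for $A$. For $A^*$ use $a_\e a_\e^*$ instead.

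Put $\beta(\eta)=\sup_T\|[T,e^{ix\cdot\eta}]\|$. This function is bounded. Lemma \ref{lem:smoothing} gives $\beta(\eta)\le C\e^\kappa+C_\e|\eta|$ for $|\eta|\le1$ and every $\e$, so $\beta(\eta)\to0$ as $\eta\to0$. Since $\|[T,\phi(\cdot/\ell)]\|\le\int|\hat\phi(\eta)|\beta(\eta/\ell)\,\dq\eta$, we obtain ii).

For iii) let $\chi\in C_0^\infty(\{|x|<1\})$ with $\|\chi\|=1$, and put $\chi_y=\ell^{-n/2}\chi((\cdot-y)/\ell)$. Then $\int\|\chi_yv\|^2dy=\|v\|^2$ for all $v\in L^2$. Plancherel's theorem in $y$ gives
\[
\int\|[T,\chi_y]u\|^2dy=\int|\hat\chi(\eta)|^2\,\|[T,e^{ix\cdot\eta/\ell}]u\|^2\,\dq\eta\le4^{-i}\|u\|^2
\]
if $\ell=\ell_i$ is large. Thus $(\int\|T\chi_yu\|^2dy)^{1/2}\le\|Tu\|+2^{-i}\|u\|$, and $w=\chi_yu$ has the required property for some $y$.
\end{proof}

The nested localization in the next proof is due to Lindner and Seidel \cite{LS}. It is the reason why 2) requires no uniform bound on the inverses. We allow the symbol to vary because this is needed for the index formula.

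\begin{prop}\label{prop:singular}
Let $\mathscr B=\{a^k:k\in\N\}$ be as in Lemma \ref{lem:local}. Let either $T_k=a^k(x,D)$ for all $k$, or $T_k=a^k(x,D)^*$ for all $k$. Assume that $\|u_k\|=1$, $u_k\rightharpoonup0$ and $\|T_ku_k\|\to0$. Then, along a subsequence, there are $h_k$ with $|h_k|\to\infty$ and $a^k(x+h_k,\xi)\to b(x,\xi)$ pointwise, where $b(x,D)$ is not invertible on $L^2$.
\end{prop}
\begin{proof}
For fixed $\ell$ we have $\|\phi(\cdot/\ell)u_k\|_-\to0$ by Rellich's theorem. So Lemma \ref{lem:local} i) gives
\[
\limsup_k\|\phi(\cdot/\ell)u_k\|\le C\sup_k\|[T_k,\phi(\cdot/\ell)]\|.
\]
The right-hand side tends to $0$ as $\ell\to\infty$, and hence $u_k\to0$ in $L^2_{\rm loc}$. Passing to a subsequence and cutting off, we obtain $v_k\ne0$ which vanish for $|x|\le k$ and satisfy $\|T_kv_k\|\le2^{-k}\|v_k\|$.

Starting from $v_k$, we apply Lemma \ref{lem:local} iii) successively with $i=k,k-1,\dots,1$. This produces non-zero functions $w_{k,i}$ with
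\[
\supp w_{k,1}\subseteq\dots\subseteq\supp w_{k,k}\subseteq\supp v_k,\qquad\|T_kw_{k,i}\|\le2^{1-i}\|w_{k,i}\|,
\]
and $w_{k,i}$ is supported in a ball of radius $\ell_i$. Choose $h_k\in\supp w_{k,1}$. Then $|h_k|\ge k$, and $w_{k,i}(\cdot+h_k)$ is supported in $\{|x|\le2\ell_i\}$ for all $i\le k$. Along a subsequence, $a^k(x+h_k,\xi)$ converges to some $b$. Let $T$ be $b(x,D)$ or $b(x,D)^*$, according to the choice of $T_k$.

Fix $i$. A subsequence of $w_{k,i}(\cdot+h_k)/\|w_{k,i}\|$ converges to some $z_i$, weakly in $L^2$ and strongly with respect to $\|\cdot\|_-$. Lemma \ref{lem:smoothing} iii) gives $\|Tz_i\|\le2^{1-i}$, and Lemma \ref{lem:local} i) gives $1\le C2^{1-i}+C\|z_i\|$. Letting $i\to\infty$, we see that $T$ is not bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:transfer} it suffices to consider $A$ on $L^2$.

Let $A$ be a Fredholm operator. Then 1) holds by the same proposition. Moreover $\|u\|\le C\|Au\|+\|\Pi u\|$, where $\Pi$ is the orthogonal projection onto $\ker A$. Let $b$ be a limit symbol along $(h_k)$. We insert $u(\cdot-h_k)$, which tends to $0$ weakly, and obtain $\|u\|\le C\|b(x,D)u\|$ from Lemma \ref{lem:smoothing} iii). In the same way $b(x,D)^*$ is bounded below. So $b(x,D)$ is invertible.

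Conversely, assume 1) and suppose that $A$ is not a Fredholm operator. Then there is a weakly null sequence of unit vectors $u_k$ with $Au_k\to0$ or $A^*u_k\to0$. Proposition \ref{prop:singular} with $a^k=a$ shows that 2) fails.
\end{proof}

\subsection{Slowly Oscillating Symbols and the Index}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
A symbol is slowly oscillating if and only if all its limit symbols are independent of $x$. If $a$ is elliptic, then 1) holds and each limit symbol satisfies $|\det b(\xi)|\ge C_0$ for all $\xi$. So 2) holds as well. Conversely, assume 1) and suppose that $a$ is not elliptic. Then $\det a(h_k,\xi_k)\to0$ for some sequences with $|h_k|\to\infty$ and $\xi_k\to\xi_0$. We get a continuous limit symbol with $\det b(\xi_0)=0$, and 2) fails. So the first claim follows from Theorem \ref{thm:main}.

We compute the index on $L^2$. By Lemma \ref{lem:smoothing}, for small $\e$ the symbol $a_\e$ is elliptic and slowly oscillating, with $\ind A_\e=\ind A$ and $\deg a_\e=\deg a$. So we may assume $a\in S^0_{\rho,\delta}$. The translates of $a$ are then relatively compact in $C^\infty(\R^{2n})$, and therefore
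\begin{equation}\label{eq:grad}
\nabla_xa(x,\xi)\to0\quad\text{as }|x|\to\infty,\text{ locally uniformly in }\xi.
\end{equation}
We deform $a$ into $\Gamma^0$ in two steps. Let $R\ge1$ be as in \eqref{eq:E} and write $z=(x,\xi)$.

\emph{Step 1.} For $0\le t\le1/(2R)$ put $\tau_t(x)=x/\jp{tx}$ and $a^t(x,\xi)=a(\tau_t(x),\tau_t(\xi))$. We have $|\tau_t(x)|\le|x|$ and
\[
|\p^\alpha\tau_t(x)|\le C_\alpha\jp{tx}^{-1}\jp{x}^{1-|\alpha|}\le C_\alpha\jp{\tau_t(x)}\jp{x}^{-|\alpha|}\qquad\text{for }\alpha\ne0.
\]
By the chain rule, $(a^t)$ is bounded in $S^0_{\rho,\delta}$. For $|z|\ge2R$ we have $|(\tau_t(x),\tau_t(\xi))|\ge|z|/\jp{tz}\ge R$, and thus $|\det a^t(z)|\ge C_0$. Furthermore
\[
|\nabla_xa^t(x,\xi)|\le C\jp{tx}^{-1}|(\nabla_xa)(\tau_t(x),\tau_t(\xi))|,\qquad|x|=\jp{tx}\,|\tau_t(x)|.
\]
So \eqref{eq:grad} holds for $a^t$ uniformly in $t$. Consequently every limit of $a^{t_k}(x+h_k,\xi)$ with $|h_k|\to\infty$ is a function $b(\xi)$ with $|\det b|\ge C_0$, and $b(D)$ is invertible.

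Let $V=\ker A$ and $V'=\ker A^*$, and let $\Pi$ be the orthogonal projection onto $V$. Consider
\[
\mathcal A_t:L^2\oplus V'\to L^2\oplus V,\qquad\mathcal A_t(u,v)=(a^t(x,D)u+v,\ \Pi u).
\]
The operator $\mathcal A_0$ is invertible. We claim that so is $\mathcal A_t$ for small $t$. Otherwise there are $t_k\to0$ and unit vectors $(u_k,v_k)$ whose images under $\mathcal A_{t_k}$, or under $\mathcal A_{t_k}^*$, tend to $0$. By Lemma \ref{lem:smoothing} iii), every weak accumulation point lies in the kernel of $\mathcal A_0$ or of $\mathcal A_0^*$, and so it is $0$. Hence $v_k\to0$, $u_k\rightharpoonup0$ and $\|u_k\|\to1$, while $a^{t_k}(x,D)u_k\to0$ or $a^{t_k}(x,D)^*u_k\to0$. This contradicts Proposition \ref{prop:singular}. We fix a small $t>0$ and conclude that
\[
\ind a^t(x,D)=\dim V-\dim V'=\ind A.
\]

\emph{Step 2.} For $0\le\theta\le1$ put $F_\theta(z)=(1-\theta)(\tau_t(x),\tau_t(\xi))+\theta z/\jp{tz}$. Then $|\p_x^\beta\p_\xi^\alpha F_\theta|\le C_{\alpha,\beta,t}\jp{x}^{-|\beta|}\jp{\xi}^{-|\alpha|}$ for all $\alpha,\beta$, and $|F_\theta(z)|\ge|z|/\jp{tz}\ge R$ for $|z|\ge2R$. So $\theta\mapsto a\circ F_\theta$ is a continuous path in $S^0_{1,0}$ of elliptic, slowly oscillating symbols. It defines a norm continuous path of Fredholm operators, which starts at $a^t(x,D)$. The end point $a\circ F_1$ lies in $\Gamma^0$ and has the same degree as $a$. Theorem \ref{thm:model} completes the proof.
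\end{proof}

\begin{bem}
This section applies to all of $\Omega$. So Theorems \ref{thm:main} and \ref{thm:slow} also hold for $\rho=1$ and $0<p<1$ if (A4) is replaced by $n(1/p-1)-\sigma<s<r$. We do not claim optimality in that case.
\end{bem}

\section{Optimality of the Assumptions}\label{sec:sharp}

Now the parameters are arbitrary, as in Theorem \ref{thm:sharp}. Let $\mathscr E$ be the Banach space of all scalar $q\in\Sym{0}$ with $|(1-\phi(x/R))q|_{r,M}\to0$ as $R\to\infty$. For $q\in\mathscr E$ the symbol $1+q$ is slowly varying and tends to $1$ as $|x|\to\infty$.

\begin{lemma}\label{lem:A1}
If {\rm(A1)} fails, then there is $q\in\mathscr E$ with $|q|\le\frac12$ such that $I+q(x,D)$ has an infinite-dimensional kernel in $\Sw$.
\end{lemma}
\begin{proof}
Let $\chi\in C_0^\infty(\{|\eta|<1\})$ with $\int|\chi|^2\dq\eta=1$. For $T\ge1$ define $g_T$ by
\[
\hat g_T(\eta)=T^{-n/2}\chi(\eta/T)e^{i|\eta|^2/(2T)}.
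\]
Then $\|g_T\|_{L^2}=1$. Completing the square gives $g_T(y)=c_ne^{-iT|y|^2/2}(e^{i\Delta/(2T)}\chi)(-y)$, and $e^{i\Delta/(2T)}\chi$ is bounded in $\Sw$. Hence, for all $\alpha,\beta,L$,
\[
|\p^\beta g_T(y)|\le CT^{|\beta|}\jp{y}^{-L},\qquad|\p^\alpha\hat g_T|\le CT^{-n/2}.
\]
Let $\xi_j=4^je_1$, and let $T_j\ge1$ and $\mu_j>0$ satisfy $\mu_jT_j\le|\xi_j|/4$. Put
\[
u_j(x)=\mu_j^{n/2}e^{ix\cdot\xi_j}g_{T_j}(\mu_jx),\qquad q_j(x,\xi)=-e^{-ix\cdot\xi}u_j(x)\overline{\hat u_j(\xi)}.
\]
Then $-q_j(x,D)$ is the orthogonal projection onto $\C u_j$. The symbol $q_j$ is supported in $\{|\xi-\xi_j|\le|\xi_j|/4\}$, and these sets are disjoint. So $q=\sum_{j\ge j_0}q_j$ satisfies $q(x,D)u_j=-u_j$ for all $j\ge j_0$. With $y=\mu_jx$ and $\eta=(\xi-\xi_j)/\mu_j$ we have $q_j=-e^{-iy\cdot\eta}g_{T_j}(y)\overline{\hat g_{T_j}(\eta)}$, and so
\[
|\p_\xi^\alpha\p_x^\beta q_j|\le C_{\alpha,\beta,L}\,T_j^{-n/2}(\mu_jT_j)^{|\beta|}\mu_j^{-|\alpha|}\jp{\mu_jx}^{-L}.
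\]

If $\rho\le\delta$, we take $T_j=T$ large and fixed, and $\mu_j=|\xi_j|^\rho/(4T)$. If $\delta<\rho$ and $\sigma\le0$, then $\rho<1$. In this case we take $T_j=|\xi_j|^{1-\rho}$, $\mu_j=|\xi_j|^\rho/4$ and $j_0$ large, and note that $T_j^{-n/2}|\xi_j|^r=|\xi_j|^{\delta r+\sigma}\le|\xi_j|^{\delta r}$. In both cases $|q|\le\frac12$ and $\jp{x}q\in\Sym{0}$. Hence $q\in\mathscr E$.
\end{proof}

\begin{lemma}\label{lem:A234}
If $q(x,D)$ is bounded on $H^s_p$ for every $q\in\mathscr E$, then {\rm(A2)}, {\rm(A3)} and {\rm(A4)} hold.
\end{lemma}
\begin{proof}
The closed graph theorem gives
\begin{equation}\label{eq:closed}
\|q(x,D)\|_{\mathscr L(H^s_p)}\le C|q|_{r,M}
\end{equation}
for $q\in\mathscr E$. We apply this to $\phi(x/R)q$ and let $R\to\infty$. It follows that \eqref{eq:closed} holds for all $q\in\Sym{0}$. It remains true if $M$ is increased.

\emph{Condition} (A2). Let $\rho<1$ and $0<\theta<1-\rho$. The symbol $(1-\phi(\xi))e^{i|\xi|^\theta}$ lies in $S^0_{\rho,0}$. It is not a Fourier multiplier of $L^{\tilde p}$ for any $\tilde p\in(1,\infty)\setminus\{2\}$, see \cite{Miyachi}. Interpolating \eqref{eq:closed} with the bound on $L^2$, we see that $p=2$.

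\emph{Condition} (A4). Let $g\in\Sw\setminus\{0\}$ have spectrum in $\{|\xi|\le1/8\}$. The function $q(x)=\sum_{j\ge1}4^{-jr}e^{i4^jx_1}$ lies in $C^r$. Since the terms of $qg$ have lacunary spectra, $\|qg\|^2_{H^s_p}\sim\sum_j4^{2j(s-r)}$. So $s<r$.

Next let $\Gamma_j$ be a maximal $2^{\rho j}$-separated subset of $\{2^j\le|\nu|\le2^{j+1}\}$. It has $J_j\sim2^{(1-\rho)jn}$ elements. Summing over $j\in\{2,4,\dots,2k\}$, put
\begin{align*}
q(x,\xi)&=\sum_j2^{-(1-\delta)rj}\sum_{\nu\in\Gamma_j}e^{-ix\cdot\nu}\phi\big(8\cdot2^{-\rho j}(\xi-\nu)\big),\\
u(x)&=\sum_j2^{-js}J_j^{-1/2}\sum_{\nu\in\Gamma_j}e^{ix\cdot\nu}g(x).
\end{align*}
The terms of $q$ have disjoint supports in $\xi$, so $|q|_{r,M}\le C$. Moreover $\|u\|_{H^s_p}\le Ck^{1/2}$. This follows by orthogonality if $p=2$, and from Lemma \ref{lem:spaces} i) if $\rho=1$. On the other hand $q(x,D)u=\lambda g$ with $\lambda\sim\sum_j2^{-(s+\sigma)j}$. If $s\le-\sigma$, then $\lambda\ge ck$, which contradicts \eqref{eq:closed}.

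\emph{The condition $M>n/p$.} Otherwise we may assume $M=n/p$. Let $f(x)=\jp{x}^{-M}$. The symbol $q=e^{-ix\cdot\xi}f(x)\phi(\xi)$ lies in $\Sym{0}$, and $q(x,D)u=(\phi(D)u)(0)\,f$. But $\phi(D)f/f\to1$ at infinity. So $\phi(D)f\notin L^p$ and $f\notin H^s_p$, a contradiction.

\emph{The condition $M>n/2$.} By the previous step only $p>2$ remains, and we may assume $M=n/2$ to reach a contradiction. For a trigonometric polynomial $v$ on $\T^n=\Rn/2\pi\Z^n$ let
\[
\|v\|_*=\sup\Big\{\Big|\int_{\T^n}cv\,\dq\xi\Big|:\ \|c\|_{C^M(\T^n)}\le1\Big\}.
\]
We first show that
\begin{equation}\label{eq:dual}
\|\jp{D}^{-M}v\|_{L^{1/2}(\T^n)}\le C\|v\|_*.
\end{equation}
If $M\notin\N$, then $\jp{D}^{-M}$ maps $L^\infty$ to $C^M$, and by duality even the $L^1$-norm is bounded in this way. If $M\in\N$, the Hahn--Banach theorem gives $v=\sum_{|\alpha|\le M}\p^\alpha v_\alpha$ with measures $v_\alpha$ of total variation at most $C\|v\|_*$. After convolution with a de la Vall\'ee Poussin kernel which reproduces $v$, the $v_\alpha$ are trigonometric polynomials. The operators $\jp{D}^{-M}\p^\alpha$ are of weak type $(1,1)$, and $L^{1,\infty}(\T^n)\subseteq L^{1/2}(\T^n)$. This proves \eqref{eq:dual}.

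Choose $\chi\in C_0^\infty$ with $\sum_{\mu\in\Z^n}\chi(\xi+2\pi\mu)=1$, and $g\in\Sw$ with $\hat g=1$ on $\supp\chi$. Let $\zeta\in C_0^\infty(\{|x|<1/2\})$ be real and non-zero. For large $R$, signs $\epsilon_\mu=\pm1$ and functions $c_\nu$ in the unit ball of $C^M(\T^n)$, where $\mu,\nu\in\Z^n$, put
\[
q(x,\xi)=\chi(\xi)\sum_{|\nu|\le R}\zeta(x-\nu)e^{-i(x-\nu)\cdot\xi}c_\nu(\xi),\qquad u=\sum_{|\mu|\le2R}\epsilon_\mu g(\cdot-\mu).
\]
Then $|q|_{r,M}\le C$, $\|u\|_{H^s_p}\le CR^{n/p}$ and
\[
q(x,D)u=\sum_{|\nu|\le R}\zeta(\cdot-\nu)\int_{\T^n}c_\nu v_\nu\,\dq\xi,\qquad v_\nu(\xi):=\sum_{|\mu|\le2R}\epsilon_\mu e^{i(\nu-\mu)\cdot\xi}.
\]
We test this against the functions $\sum_\nu d_\nu\zeta(\cdot-\nu)$, whose norm in $H^{-s}_{p'}$ is at most $C\|d\|_{\ell^{p'}}$. Optimizing over $d$ and the $c_\nu$, we obtain $\sum_\nu\|v_\nu\|_*^p\le CR^n$ from \eqref{eq:closed}. H\"older's inequality and \eqref{eq:dual} now give
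\[
\sum_{|\nu|\le R}\int_{\T^n}\Big|\sum_{|\mu|\le2R}\epsilon_\mu\jp{\nu-\mu}^{-n/2}e^{i(\nu-\mu)\cdot\xi}\Big|^{1/2}d\xi\le CR^n
\]
for every choice of signs. By Khintchine's inequality, the average of the left-hand side over all signs is at least $cR^n(\log R)^{1/4}$. This is a contradiction for large $R$.
\end{proof}

The logarithmic growth in the last step is familiar from the theory of optimal matchings, cf.\ \cite{AKT} for $n=2$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If (A1) fails, take $a=1+q$ with $q$ from Lemma \ref{lem:A1}. If one of the other conditions fails, Lemma \ref{lem:A234} provides $q\in\mathscr E$ such that $q(x,D)$ is unbounded on $H^s_p$. Then take $a=1+\lambda q$ with a small $\lambda>0$.
\end{proof}

\begin{bem}\label{bem:sigma}
The condition $\sigma>0$ is assumed in \cite{AP2} and in the auxiliary results of \cite{AP1}, but it is not listed in Theorem 1.1 of the arXiv version of \cite{AP1}. Lemma \ref{lem:A1} shows that it cannot be omitted. The two further constants in the lower bound for $s$ in that theorem may be taken arbitrarily small, so the range of $s$ there is (A4).
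\end{bem}

\begin{bem}
Slow oscillation cannot be dropped from Theorem \ref{thm:slow}. Indeed, let $u=(2\pi)^{-n/2}\hat g_T$ with $g_T$ as in the proof of Lemma \ref{lem:A1}, and let
\[
a(x,\xi)=1-\sum_{\nu\in3T\Z^n}e^{-i(x-\nu)\cdot\xi}u(x-\nu)\overline{\hat u(\xi)}.
\]
Then $a\in S^0_{1,0}$ is periodic in $x$, and $|a-1|\le\frac12$ for large $T$. But $a(x,D)$ annihilates all the functions $u(\cdot-\nu)$.
\end{bem}

\end{document}
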